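\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\link}[2]{\mathrm{Lk}(#1,#2)}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weakly linked embeddings of $3$-connected graphs]{Weakly linked embeddings of pairs of $3$-connected graphs in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint graphs in $\real^3$ are \emph{weakly linked} if the largest linking number between a cycle of one and a cycle of the other is $1$. Di, Flapan, Johnson, Thompson and Tuffley determined the linking numbers of all weakly linked pairs of complete graphs. We do the same for all pairs of $3$-connected graphs, and find that three explicit patterns account for them all.

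The main step is a dichotomy. Each graph either has a vertex lying on every cycle that links the other graph, or becomes planar when unlinked pieces are collapsed, in such a way that the linking numbers are differences of two winding numbers. The connectivity cannot be lowered: both results fail for $2$-connected graphs.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon~\cite{CG} and Sachs~\cite{Sachs} showed that no embedding of $K_6$ in $\real^3$ avoids a pair of cycles with non-zero linking number, and Flapan~\cite{Flapan} showed that larger complete graphs force arbitrarily large linking numbers. It is therefore natural to ask what an embedding must look like if its linking numbers are small. Di, Flapan, Johnson, Thompson and Tuffley~\cite{DFJTT} studied the following form of this question. Throughout, graphs are finite and simple, embeddings are tame, and cycles are simple and oriented.

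\begin{defn}
Let $G$ and $H$ be disjointly embedded graphs in $\real^3$. We say that $G$ \emph{links} $H$ if $\link{C}{D}\neq0$ for some cycles $C$ of $G$ and $D$ of $H$. If in addition $|\link{C}{D}|\leq1$ for all such cycles, then $G$ and $H$ are \emph{weakly linked}. A \emph{common vertex} of $G$ is a vertex lying on every cycle of $G$ that links $H$.
\end{defn}

It is proved in~\cite{DFJTT} that if $K_m$ and $K_n$ are weakly linked, with $m\geq5$ and $n\geq4$, then $K_m$ has either a common vertex or a ``common triangle'', which shares an edge with every triangle linking $K_n$. From this the authors obtain all the possible patterns of linking numbers. We know of no later extension of their classification.

In this paper we replace the two complete graphs by arbitrary $3$-connected graphs. A new phenomenon then appears. Draw any planar graph $G$ in a horizontal plane, place one vertex $q$ of $H$ above the plane and $H-q$ below it, and let each edge at $q$ cross the plane once. No linking number exceeds $1$, yet $G$ may contain any number of disjoint cycles linking $H$. To describe all such examples we need the following operation.

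\begin{defn}
A \emph{piece} of a connected graph $G$ is a connected subgraph $B$ with at least four vertices, three of them designated as \emph{ends} and the rest as \emph{inner vertices}, such that $B$ contains every edge of $G$ incident with an inner vertex. To \emph{collapse} $B$, delete its edges and inner vertices and join one new vertex to its three ends. Call the result $G/B$. Define $\pi\colon H_1(G)\to H_1(G/B)$ by replacing the part of a $1$-cycle that lies in $B$ with the chain on the three new edges that has the same boundary.

A \emph{planar model} of $G$ is a graph $\bar G$, drawn in the plane, that is obtained from $G$ by zero or more collapses. For a face $F$ of $\bar G$ and a cycle $C$ of $G$, let $w_F(C)$ be the winding number of the image of $C$ in $H_1(\bar G)$ about a point of $F$.
\end{defn}

Write $C(e)\in\{0,\pm1\}$ for the coefficient of a directed edge $e$ in a cycle $C$. Let $E_p$ be the set of edges at a vertex $p$, directed away from $p$, and for $S\subseteq E_p$ let $\sigma_S(C)=\sum_{e\in S}C(e)$. Our main result is the following.

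\begin{thm}\label{thm:main}
Let $G$ and $H$ be disjointly embedded $3$-connected graphs in $\real^3$ such that $G$ links $H$. Then $G$ and $H$ are weakly linked if and only if, after exchanging them and reversing the orientation of $\real^3$ if necessary, their linking numbers follow one of these patterns.
\begin{enumerate}
\item[(I)] There are vertices $p$ of $G$ and $q$ of $H$, and sets $S(f)\subseteq E_p$ for $f\in E_q$, any two of which are nested, such that
\[
\link{C}{D}=\sum_{f\in E_q}D(f)\,\sigma_{S(f)}(C).
\]
\item[(II)] There are a vertex $q$ of $H$, a planar model of $G$, and a face $F(f)$ of the model for each $f\in E_q$, such that
\[
\link{C}{D}=\sum_{f\in E_q}D(f)\,w_{F(f)}(C).
\]
\item[(III)] There are faces $F_1,F_2,F_3$ of a planar model of $G$ and faces $F_1',F_2',F_3'$ of a planar model of $H$, not necessarily distinct, such that
\[
\link{C}{D}=\det\begin{pmatrix}1&1&1\\ w_{F_1}(C)&w_{F_2}(C)&w_{F_3}(C)\\ w_{F_1'}(D)&w_{F_2'}(D)&w_{F_3'}(D)\end{pmatrix}.
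\]
\end{enumerate}
For a weakly linked pair we may take pattern \textup{(I)}, \textup{(II)} or \textup{(III)} according as both, one or neither of the graphs has a common vertex. Every instance of each pattern is realised by an embedding.
\end{thm}

Most of the work goes into a dichotomy, in which only one of the graphs needs to be $3$-connected.

\begin{thm}[Theorem~\ref{thm:dichotomy} paraphrased]\label{thm:intro-dichotomy}
Let a $3$-connected graph $G$ be weakly linked with a $2$-connected graph $H$. Then at least one of the following holds.
\begin{enumerate}
\item $G$ has a common vertex.
\item $G$ has a single planar model in which, for every cycle $D$ of $H$, there are faces $F,F'$ with $\link{\,\cdot\,}{D}=w_F-w_{F'}$.
\end{enumerate}
\end{thm}

The common triangle of~\cite{DFJTT} is the case of a planar model $K_4$ obtained by collapsing everything but a triangle. In fact the dichotomy of~\cite{DFJTT} holds for every non-planar $4$-connected graph (Corollary~\ref{cor:four}).

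The proof proceeds in stages. Section~\ref{sec:tools} collects facts about pieces. Section~\ref{sec:curve} treats the linking of a single curve with $G$, and Section~\ref{sec:theta} that of a theta curve. Theorems~\ref{thm:main} and~\ref{thm:intro-dichotomy} are proved in Section~\ref{sec:main}. In Section~\ref{sec:two} we show that both are false for $2$-connected graphs. We do not classify the additional patterns that occur there.

Two results from structural graph theory are important for us. The linking numbers of a single curve, taken modulo $2$, make $G$ a signed graph, and our Lemma~\ref{lem:glsst} is a special case of the decomposition of signed graphs with no odd $K_4$ due to Gerards, Lov\'asz, Schrijver, Seymour and Truemper; see~\cite[Chapter~3]{Gerards} and~\cite{AHLH}. Collapsing a piece corresponds to their $3$-split. We also use the tripods of Robertson and Seymour~\cite{RS}. The new difficulty is to find one structure that serves for all the cycles of $H$ at once, and this is overcome by Lemma~\ref{lem:twist} and Proposition~\ref{prop:rigid}.

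\section{Stars, dipoles and pieces}\label{sec:tools}

\subsection{Ears}

An \emph{ear} of a subgraph $J_0$ of a graph $J$ is a directed path that joins two distinct vertices of $J_0$, and has no other vertex and no edge in $J_0$. A \emph{closure} of the ear is a cycle formed from it by adding a path in $J_0$. A \emph{theta curve} is a union of three internally disjoint paths with the same two endpoints. We will often use the following consequence of Menger's theorem.

\begin{lem}\label{lem:ear}
Let $J_0\subseteq J$ be $2$-connected graphs, and let $\psi$ be a non-zero homomorphism from $H_1(J)$ to an abelian group that vanishes on $H_1(J_0)$. Then $J_0$ has an ear $R$ on whose closures $\psi$ takes a constant non-zero value. Every cycle of $J_0$ is the difference of two closures of $R$ whose union is a theta curve.
\end{lem}

\begin{proof}
Two closures of an ear differ by an element of $H_1(J_0)$, so each ear has a well defined value. Suppose all these values are zero, and let $C$ be a cycle of $J$. If $C$ has at least two vertices in $J_0$, it is a sum of ears and edges of $J_0$. Otherwise there are two disjoint paths from $J_0$ to $C$, one of them trivial if $C$ meets $J_0$, and adding either arc of $C$ to these paths exhibits $C$ as the difference of two ears. In both cases $\psi(C)=0$, contradicting $\psi\neq0$.

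Given a cycle of $J_0$, join the endpoints of $R$ to it by two disjoint paths in $J_0$. Its two arcs then give the required closures.
\end{proof}

\subsection{Stars and dipoles}

A \emph{class} on $G$ is an element of $H^1(G;\integer)=\mathrm{Hom}(H_1(G),\integer)$. It \emph{vanishes on} a subgraph if it is zero on all cycles of that subgraph, and it is \emph{weak} if its value on each cycle of $G$ lies in $\{0,\pm1\}$. A vertex $p$ is an \emph{apex} of a class that vanishes on $G-p$. Adapting the language of~\cite{DFJTT}, we call a non-zero weak class with an apex a \emph{star}, and we call the class $C\mapsto\pm C(e)$ a \emph{fan} with \emph{axis} $e$.

\begin{lem}\label{lem:star}
Let $G$ be $3$-connected. A weak class with apex $p$ equals $\sigma_S$ for some $S\subseteq E_p$. A star with two apexes, or with an apex of degree $3$, is a fan. The only apexes of a fan are the endpoints of its axis.
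\end{lem}

\begin{proof}
A class with apex $p$ is represented by a cochain supported on $E_p$. Any two edges at $p$ lie on a cycle, so if the class is weak then the coefficients differ by at most $1$. Since $\sigma_{E_p}=0$, we may take them to lie in $\{0,1\}$. Note also that $\sigma_S=-\sigma_{E_p-S}$, which settles the case of degree $3$.

If $p'$ is a second apex then, since $G-p'$ is $2$-connected, $S$ contains all or none of the edges at $p$ other than $pp'$. So the star is a fan with axis $pp'$. Finally, if $v\neq p,p'$ then the edge $pp'$ lies on a cycle of $G-v$.
\end{proof}

On a plane graph, a \emph{dipole} is a class $w_F-w_{F'}$, where we allow $F=F'$. If the edges of $S$ are consecutive around $p$ then $\sigma_S$ is a dipole, being the intersection number with an arc that crosses just those edges. In particular fans are dipoles.

Suppose that the plane graph is $2$-connected, and orient each face boundary $\partial F$ with $F$ on its left. Then $\sum_F\partial F=0$, and $C=\sum_Fw_F(C)\,\partial F$ for each cycle $C$. Hence every class satisfies
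\begin{equation}\label{eq:charges}
\omega=\sum_F\omega(\partial F)\,w_F,\qquad \sum_F\omega(\partial F)=0.
\end{equation}
We call $\omega(\partial F)$ the \emph{charge} of $F$, and say that $F$ is \emph{charged} if this is non-zero. By~\eqref{eq:charges}, a weak class either is a dipole, with zero or two charged faces, or has at least four charged faces. Also, a vertex is an apex if and only if it is incident with every charged face, because a cycle avoiding a vertex has all the faces at that vertex on one side.

Recall that in a $3$-connected planar graph the face boundaries do not depend on the drawing, and two of them meet in at most a vertex or an edge. So being a dipole does not depend on the drawing, and three distinct faces share at most one vertex.

\subsection{Collapsing a piece}

A \emph{triad} is a subdivision of $K_{1,3}$. By Menger's theorem, each inner vertex of a piece $B$ of a $3$-connected graph is the centre of a triad in $B$ whose leaves are the ends. A piece is \emph{flat} if it can be drawn in a disc with its ends on the boundary.

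\begin{lem}\label{lem:collapse}
Let $B$ be a piece of a connected graph $G$.
\begin{enumerate}
\item The map $\pi$ is onto, has kernel $H_1(B)$, and takes each cycle to a cycle or to zero. If $G$ is $3$-connected, every cycle of $G/B$ is the image of a cycle.
\item If $B$ is flat and $G/B$ is drawn in the plane, then $G$ can be drawn in the plane so that all dipoles of $G/B$ pull back to dipoles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel is clear, and $\pi$ is onto because $B$ is connected. As there are only three ends, the edges in $B$ of a cycle not contained in $B$ form at most one path. This path joins two ends, and is replaced by a path through the new vertex. If $G$ is $3$-connected, cycles of $G/B$ lift through a triad in $B$.

(2) Draw $B$ in a thin disc containing the three new edges. Winding numbers about points outside this disc are unchanged by $\pi$.
\end{proof}

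Thus if $G$ is $3$-connected, a weak class that vanishes on $B$ induces a weak class on $G/B$.

\begin{lem}\label{lem:maximal}
Let $\Phi$ be a set of classes with no common apex on a $3$-connected graph $G$. Let $B$ be maximal under inclusion among the pieces on which every member of $\Phi$ vanishes. Then:
\begin{enumerate}
\item each end of $B$ is incident with at least two edges outside $B$;
\item $G/B$ is $3$-connected;
\item no vertex of $G/B$, except possibly the new vertex $x$, is a common apex of the induced classes.
\end{enumerate}
\end{lem}

\begin{proof}
Let the ends be $u_1,u_2,u_3$, and suppose $u_1$ has at most one edge outside $B$. If there is such an edge $u_1v$ with $v\notin B$, adding it gives a larger piece, with ends $v,u_2,u_3$ and no new cycles. Otherwise $\{u_2,u_3\}$ separates $u_1$ from every vertex outside $B$, so there is no such vertex. After exchanging $u_2$ and $u_3$ if necessary, every edge outside $B$ is then incident with $u_2$, which is therefore a common apex. This proves (1).

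Suppose that a set $W$ of at most two vertices disconnects $G/B$. If $x\notin W$, a component of $G/B-W$ not containing $x$ contains no $u_i$, and so is also cut off by $W$ in $G$, which is impossible. If $x\in W$, some component $Z$ contains at most one $u_i$. Then $Z-\{u_1,u_2,u_3\}$ has at most two neighbours in $G$, so is empty. Hence $Z$ is a single end, of degree at most $2$ in $G/B$, contrary to (1). This proves (2).

For (3), note that if a cycle of $G$ avoids a vertex $v\neq x$ of $G/B$, then so does its image.
\end{proof}

\subsection{Pieces that are not flat}

\begin{defn}
A piece with ends $b_1,b_2,b_3$ is a \emph{core} if
\begin{enumerate}
\item it contains a theta curve $\Theta$ made of two triads that have leaves $b_1,b_2,b_3$ and are otherwise disjoint; and
\item each of its edges is incident with an inner vertex, and each inner vertex is joined to $\Theta$ by a path of inner vertices.
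\end{enumerate}
\end{defn}

A core has at least six edges, including at least two at each end. It is not flat, since a third triad would complete a subdivision of $K_{3,3}$.

\begin{lem}\label{lem:core}
In a $3$-connected graph $G$, every piece $B$ that is not flat contains a core.
\end{lem}

\begin{proof}
Let $u_1,u_2,u_3$ be the ends of $B$. A \emph{tripod} consists of a union $\Theta$ of two triads that have the same leaves $b_1,b_2,b_3$ and are otherwise disjoint, together with three disjoint, possibly trivial, paths from $b_i$ to $u_i$, called \emph{legs}, that meet $\Theta$ only in the $b_i$. We use the following theorem~\cite[(2.4)]{RS}, \cite[(3.5)]{RST}: if no set of at most two vertices separates a vertex of a graph from the set $\{u_1,u_2,u_3\}$, then either the graph contains a tripod, or it can be drawn in a disc with the $u_i$ on the boundary.

So $B$ contains a tripod. As usual in such arguments, choose one whose legs have least total length. Let $X$ be the union of the components of $G-\{b_1,b_2,b_3\}$ that meet $\Theta$. Suppose that $X$ meets a leg, and take a shortest path $R$ in $X$ from $\Theta$ to the legs. It starts at an inner vertex of $B$ and meets no $u_i$ before its last vertex, so it lies in $B$. Say that it runs from the triad $Y$ to a vertex $y$ of the first leg. The tree $(Y-b_1)\cup R$ has $y,b_2,b_3$ among its leaves, so contains a triad with these leaves. Extending the other triad along the first leg to $y$ gives a tripod with shorter legs, a contradiction.

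Hence $X$ consists of inner vertices of $B$, and the edges incident with $X$ form a core in $B$.
\end{proof}

The next lemma is the source of all the rigidity that we need.

\begin{lem}\label{lem:twist}
Let $B$ be a core in a $3$-connected graph, and let $\eta$ be a non-zero class on $B$. Then there are two paths $P,P'$ in $B$, both running from one end $b_j$ to another end $b_k$, such that $\eta(P-P')\geq2$.
\end{lem}

\begin{proof}
It suffices to obtain $|\eta(P-P')|\geq2$. Let $a,a'$ be the centres of the two triads of $\Theta$, and let $T_i$ be the path in $\Theta$ from $a$ to $a'$ through $b_i$. For $\{i,j,k\}=\{1,2,3\}$, the paths
\[
P\colon\ b_j\xrightarrow{T_j}a\xrightarrow{T_i}a'\xrightarrow{T_k}b_k,
\qquad
P'\colon\ b_j\xrightarrow{T_j}a'\xrightarrow{T_i}a\xrightarrow{T_k}b_k
\]
satisfy
\begin{equation}\label{eq:twist}
P-P'=2T_i-T_j-T_k.
\end{equation}
Represent $\eta$ by an integer cochain, and number the paths so that the values $t_i=\eta(T_i)$ satisfy $t_1\leq t_2\leq t_3$. If $\eta$ does not vanish on $\Theta$, then $2t_3-t_1-t_2$ and $2t_1-t_2-t_3$ differ by $3(t_3-t_1)\geq3$. One of them has absolute value at least $2$, and we are done.

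We may therefore take the cochain to be zero on every edge of $\Theta$. The graph $B$ is $2$-connected, since each inner vertex has a triad to the ends, which lie on $\Theta$. By Lemma~\ref{lem:ear} there is an ear $R$ of $\Theta$ in $B$ with $\eta(R)\neq0$. If both endpoints of $R$ are ends of $B$, then $R$ contains an inner vertex. A shortest path of inner vertices from $R$ to $\Theta$ then splits $R$ into a sum of two ears, and we replace $R$ by one of these on which $\eta$ is non-zero. So we may assume that $R$ has endpoints $x,y$ with $x$ inner.

If $x$ and $y$ lie on the same $T_i$, reroute $T_i$ along $R$. Then~\eqref{eq:twist} gives $\eta(P-P')=\pm2\eta(R)$. Otherwise, by symmetry, $x$ lies strictly between $a$ and $b_1$ on $T_1$, and $y$ is an interior vertex of $T_2$. The paths
\begin{align*}
P&\colon\ b_1\xrightarrow{T_1}x\xrightarrow{R}y\xrightarrow{T_2}a\xrightarrow{T_3}b_3,\\
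P'&\colon\ b_1\xrightarrow{T_1}a'\xrightarrow{T_2}y\xrightarrow{R}x\xrightarrow{T_1}a\xrightarrow{T_3}b_3
\end{align*}
traverse $R$ in opposite directions, so again $\eta(P-P')=\pm2\eta(R)$.
\end{proof}

\section{Weak linking of a simple closed curve with a $3$-connected graph}\label{sec:curve}

A curve that weakly links $G$ defines a weak class on $G$. In a complete graph this class is always a star~\cite[Theorem~2.1]{DFJTT}. In this section we prove the following substitute.

\begin{thm}\label{thm:curve}
Let $\omega$ be a weak class with no apex on a $3$-connected graph $G$. If every piece on which $\omega$ vanishes is flat, then $G$ is planar and $\omega$ is a dipole.
\end{thm}

We begin with the special case of the theorem of Gerards, Lov\'asz, Schrijver, Seymour and Truemper mentioned in the introduction. For the reader's convenience we derive it, as they do, from Seymour's decomposition theorem~\cite{Seymour}, \cite[Chapter~13]{Oxley}. This says that a $3$-connected regular matroid $M$ is graphic, cographic or isomorphic to $R_{10}$, or else its ground set has a partition into sets $X,Y$ of size at least $6$ with $r(X)+r(Y)-r(M)=2$.

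\begin{lem}\label{lem:glsst}
Let $\omega$ be a weak class with no apex on a $3$-connected graph $G$. Then either $G$ is planar and $\omega$ is a dipole, or $\omega$ vanishes on a piece with at least four edges.
\end{lem}

\begin{proof}
Delete one row from the directed incidence matrix of $G$. Append a row representing $\omega$, and then a column $e_0$ with entry $1$ in this row and $0$ elsewhere. Each maximal minor is $0$, $\pm1$, or $\pm\omega(C)$ for a cycle $C$, so the column matroid $M$ is regular. Moreover $M/e_0$ is the cycle matroid $M(G)$.

For a partition $(X_1,X_2)$ of the edges of $G$, let $\lambda=r(X_1)+r(X_2)-r(M(G))$, computed in $M(G)$. Since $G$ is $3$-connected, $\lambda\geq\min\{|X_1|,|X_2|,2\}$. The corresponding quantity for the partition $(X_1\cup\{e_0\},X_2)$ of $M$ is $\lambda+\eps$, where $\eps=0$ if $\omega$ vanishes on $X_2$, and $\eps=1$ otherwise. As $\omega$ has no apex, $\eps=1$ whenever $|X_1|\leq1$. Hence $M$ is $3$-connected.

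The matroid $M$ is not $R_{10}$, whose single-element contractions are not graphic. If $M=M(\Gamma)$ for a connected graph $\Gamma$, then $\Gamma/e_0=G$ by Whitney's $2$-isomorphism theorem. Cycles avoiding the contracted vertex are then dependent in $M$, so this vertex is an apex, a contradiction. If $M=M^*(\Gamma)$, then by Whitney's theorems $G$ is planar with dual $\Gamma-e_0$. Every face boundary, other than the two corresponding to the endpoints of $e_0$, is dependent in $M$. So $\omega$ is a dipole.

In the remaining case there is a partition with $|X_1|\geq5$, $|X_2|\geq6$, $\lambda=2$ and $\eps=0$. Let $G_i$ be the subgraph formed by $X_i$, and let $s$ be the number of vertices shared by $G_1$ and $G_2$. Say that $G_i$ has $t_i$ components that are single edges, and $d_i$ other components. The equation $\lambda=2$ reads
\[
s=t_1+t_2+d_1+d_2+1.
\]
By $3$-connectivity, the $t_1+t_2$ single edges are pairwise disjoint and have both endpoints shared, and every other component has at least three shared vertices. Thus $s\geq2t_i+3d_i$ for each $i$, which gives $d_1+d_2\leq2$; and $s\geq2(t_1+t_2)$, which then gives $t_1+t_2\leq3$. As $|X_i|\geq4$, it follows that $d_1=d_2=1$, and so $s=2t_i+3$ for each $i$ and $t_1=t_2\leq1$. The large component of $G_2$ therefore has exactly three shared vertices and at least five edges. It is the required piece.
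\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
We use induction on the number of edges. By Lemma~\ref{lem:glsst} we may assume that $\omega$ vanishes on a piece $B$ with at least four edges, and we take $B$ maximal. By Lemma~\ref{lem:maximal}, $G/B$ is $3$-connected, and the only possible apex of the induced class $\omega'$ is the new vertex $x$. But $x$ has degree $3$, so if it were an apex there would be a second one, by Lemma~\ref{lem:star}. Hence $\omega'$ has no apex.

Suppose that $\omega'$ vanishes on a piece that is not flat, and hence on a core $B'$. If $x\notin B'$, then $B'$ is a piece of $G$ that contradicts our hypothesis. So $B'$ contains at least two of the three edges at $x$. Enlarge $B'$ to a maximal piece $B''$ on which $\omega'$ vanishes. By Lemma~\ref{lem:maximal}(1), $x$ is an inner vertex of $B''$. Replacing $x$ and its edges by $B$ now gives a piece of $G$ that contradicts the maximality of $B$.

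By induction $G/B$ is planar and $\omega'$ is a dipole. Since $B$ is flat, Lemma~\ref{lem:collapse}(2) completes the proof.
\end{proof}

\begin{cor}\label{cor:planar}
Every weak class on a $3$-connected planar graph is a star or a dipole.
\end{cor}

\begin{proof}
Otherwise, by Theorem~\ref{thm:curve} and Lemma~\ref{lem:core}, a weak class $\omega$ with no apex vanishes on a core $B$. A vertex outside $B$ would have a triad to the ends $b_1,b_2,b_3$, forming a subdivision of $K_{3,3}$ with $\Theta$. So $B$ contains every vertex, and $\omega$ is represented by a cochain supported on edges between ends. As no $b_i$ is an apex, the directed edges $b_1b_2$, $b_2b_3$, $b_3b_1$ are all present, with non-zero coefficients. Two of these coefficients have the same sign, say the first two. Closing the path $b_1b_2b_3$ through $\Theta-b_2$ gives a cycle $C$ with $|\omega(C)|\geq2$, a contradiction.
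\end{proof}

\section{Weak linking of a $\Theta$ curve with a reduced graph}\label{sec:theta}

In this section and in Section~\ref{sec:dichotomy}, \emph{$G$ is $3$-connected, $H$ is $2$-connected, and they are weakly linked}. Each cycle $D$ of $H$ gives a weak class $\omega_D=\link{\,\cdot\,}{D}$ on $G$, and a common vertex of $G$ is the same thing as a common apex of all these classes. We call $G$ \emph{reduced} if every piece with at least four edges links $H$.

\begin{thm}\label{thm:theta}
Suppose that $G$ is reduced, and that the three cycles of a theta curve in $H$ give stars $\omega_1,\omega_2,\omega_3$ with no common apex. Then $G$ is planar and each $\omega_i$ is a dipole.
\end{thm}

A reduced graph may well have large pieces that fail to link a given cycle or theta curve of $H$. The following proposition controls them.

\begin{prop}\label{prop:rigid}
Suppose that $G$ is reduced. Let $H_0$ be a $2$-connected subgraph of $H$, and let $B$ be a piece of $G$ that does not link $H_0$. Then either $B$ is flat, or some vertex of $B$ is an apex of $\omega_{D_0}$ for every cycle $D_0$ of $H_0$.
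\end{prop}

\begin{proof}
Suppose that $B$ is not flat. By Lemma~\ref{lem:core} we may assume that it is a core. Since $G$ is reduced, the homomorphism $D\mapsto\omega_D|_B$ from $H_1(H)$ to $H^1(B)$ is non-zero. By Lemma~\ref{lem:ear}, it takes a constant value $\eta\neq0$ on the closures of some ear $R$ of $H_0$. By Lemma~\ref{lem:twist}, we may number the ends of $B$ so that there are paths $P,P'$ in $B$ from $b_1$ to $b_2$ with $\eta(P-P')\geq2$. We show that $b_3$ is the required apex.

Call a path $Q$ from $b_2$ to $b_1$ \emph{outer} if it avoids $b_3$ and the edges of $B$. For such a path, $P+Q$ and $P'+Q$ are cycles. For every closure $D$ of $R$ we have
\[
\omega_D(P+Q)-\omega_D(P'+Q)=\eta(P-P')\geq2,
\]
which forces $\omega_D(P+Q)=1$. Any cycle $D_0$ of $H_0$ is a difference of two closures, so
\begin{equation}\label{eq:outer}
\omega_{D_0}(P+Q)=0\quad\text{for every outer path $Q$.}
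\end{equation}

Let $C$ be a cycle of $G-b_3$. If $C\subseteq B$ then $\omega_{D_0}(C)=0$ by hypothesis. If $C$ has edges both inside and outside $B$, then $\pm C$ differs from some $P+Q$ by an element of $H_1(B)$, so $\omega_{D_0}(C)=0$ by~\eqref{eq:outer}. If $C$ has no edge in $B$, join $b_1$ and $b_2$ to $C$ by disjoint paths in the $2$-connected graph $G-b_3$. Neither path uses an edge of $B$, since it would have no end through which to leave $B$. Hence $C$ is the difference of two outer paths, and again $\omega_{D_0}(C)=0$ by~\eqref{eq:outer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Orient the cycles so that $\omega_1+\omega_2+\omega_3=0$, and write $\omega_i=\sigma_{S_i}$ with $S_i\subseteq E_{p_i}$. An apex of two of the classes is an apex of the third, so $p_1,p_2,p_3$ are distinct. Let $c_i$ be the cochain that is $1$ on the directed edges of $S_i$ and zero on all other edges. Then $c_1+c_2+c_3$ is the coboundary of an integer function $h$ on the vertices. This function is constant on each component of $G'=G-\{p_1,p_2,p_3\}$, and
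\begin{equation}\label{eq:height}
h(v)-h(p_i)=c_i(p_iv)\in\{0,1\}
\end{equation}
for each edge $p_iv$ with $v\in G'$. Every component of $G'$ is adjacent to all three $p_i$, so $h$ takes at most two values on $G'$. For each value, the edges incident with the vertices of $G'$ having that value form a piece with ends $p_1,p_2,p_3$. By~\eqref{eq:height}, $c_i$ is constant on the edges at $p_i$ in such a piece, so $\omega_i$ vanishes on the piece. By Proposition~\ref{prop:rigid}, these one or two pieces are flat.

Collapse them. The resulting graph is planar: place the $p_i$ and any edges between them on a circle, with one new vertex inside and the other, if present, outside. The class induced by $\omega_i$ is $\sigma_{\bar S_i}$, for a set $\bar S_i$ of edges at $p_i$. Either $p_i$ now has degree at most $3$, or it has degree $4$ and, by~\eqref{eq:height}, $\bar S_i$ contains exactly one of the two opposite edges leading to the new vertices. In both cases the edges of $\bar S_i$ are consecutive, so $\sigma_{\bar S_i}$ is a dipole. Now apply Lemma~\ref{lem:collapse}(2).
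\end{proof}

\section{The main results}\label{sec:main}

We first prove the dichotomy. We then determine the patterns of linking numbers, according to which graphs have a common vertex, and finally check that each pattern is realised and is weakly linked.

\subsection{A common vertex or a planar model}\label{sec:dichotomy}

\begin{prop}\label{prop:reduced}
If $G$ is reduced and has no common vertex, then $G$ is planar and every $\omega_D$ is a dipole.
\end{prop}

\begin{proof}
Let $D$ be a cycle of $H$ with $\omega=\omega_D\neq0$. We show that $G$ is planar and $\omega$ is a dipole. If $p$ is an apex of $\omega$, apply Lemma~\ref{lem:ear} to $D\subseteq H$ and the non-zero homomorphism $D'\mapsto\omega_{D'}|_{G-p}$. This gives a theta curve $H_0$ with cycles $D,D_1,D_2$ such that, writing $\omega_i=\omega_{D_i}$,
\begin{equation}\label{eq:split}
\omega=\omega_1-\omega_2,\qquad\text{and $p$ is an apex of neither $\omega_1$ nor $\omega_2$.}
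\end{equation}
By Lemma~\ref{lem:star} there are three cases.

\subsubsection*{Case 1: $\omega$ has no apex}
By Proposition~\ref{prop:rigid} applied to the subgraph $D$, every piece on which $\omega$ vanishes is flat. So Theorem~\ref{thm:curve} applies.

\subsubsection*{Case 2: $\omega$ has exactly one apex $p$}
The three classes in~\eqref{eq:split} have no common apex. If $\omega_1$ and $\omega_2$ are both stars, we are done by Theorem~\ref{thm:theta}. Otherwise, by Case~1, $G$ is planar and one of them, say $\omega_1$, is a dipole. One of its two charged faces, $F$, is not incident with $p$.

Suppose that $\omega$ is not a dipole. Then it has at least four charged faces, all incident with $p$. So $\omega_2$ charges $F$ and at least three faces at $p$. By Corollary~\ref{cor:planar} it has an apex, incident with all these faces. But the three faces at $p$ share only $p$, which is not on $F$. This is a contradiction.

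\subsubsection*{Case 3: $\omega$ is a fan with axis $pp'$}
Fans are dipoles in any drawing, so we need only prove that $G$ is planar. By Cases~1 and~2 we may assume that $\omega_1$ and $\omega_2$ are fans, and by Theorem~\ref{thm:theta} that the three fans have a common apex, which must be $p'$. The axes of $\omega_1$ and $\omega_2$ avoid $p$, and they are distinct because $\omega$ is weak and non-zero. So the three axes are distinct edges at $p'$. There is no fourth edge at $p'$, since a cycle through it and $pp'$ would violate~\eqref{eq:split}.

Hence either $G\cong K_4$, or $G-p'$ is a piece. This piece does not link $H_0$, and does not contain the only common apex $p'$ of the three fans. It is flat by Proposition~\ref{prop:rigid}, and so $G$ is planar.
\end{proof}

If a piece $B$ does not link $H$, we embed $G/B$ in $\real^3$ by using a triad in $B$ for the three new edges. Then $G/B$ is weakly linked with $H$, and $\link{C}{D}=\link{\pi C}{D}$.

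\begin{thm}\label{thm:dichotomy}
Let a $3$-connected graph $G$ be weakly linked with a $2$-connected graph $H$, and suppose that $G$ has no common vertex. Then by collapsing pieces that do not link $H$ we can obtain a $2$-connected planar model $\bar G$ on which every $\omega_D$ is a dipole. Moreover, either $\bar G$ is $3$-connected and has no common vertex, or at most three of its face boundaries link $H$.
\end{thm}

\begin{proof}
We use induction on the number of edges. If $G$ is reduced, take $\bar G=G$, by Proposition~\ref{prop:reduced}. Otherwise let $B$ be a maximal piece that has at least four edges and does not link $H$. By Lemma~\ref{lem:maximal}, $G/B$ is $3$-connected, and we are done by induction unless the new vertex $x$ is a common vertex. In that case every non-zero $\omega_D$ is a fan whose axis is one of the three edges at $x$. Either $G/B\cong K_4$, or we can collapse the piece $G/B-x$ to obtain $K_{2,3}$. This gives a planar model in which only the three faces at $x$ are ever charged.
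\end{proof}

\subsection{Embeddings with a common vertex}

From here to the end of Section~\ref{sec:none}, \emph{$G$ and $H$ are weakly linked $3$-connected graphs}.

\begin{prop}\label{prop:vertex}
Suppose that $H$ has a common vertex $q$. If $G$ has a common vertex then pattern \textup{(I)} holds. Otherwise pattern \textup{(II)} holds, up to sign.
\end{prop}

\begin{proof}
Fix $f_0\in E_q$ and set $\omega_{f_0}=0$. For each other $f\in E_q$, choose a cycle $D_f$ that leaves $q$ along $f$ and returns along $f_0$, and set $\omega_f=\omega_{D_f}$. For any cycle $D$ of $H$, the $1$-cycle $D-\sum_{f\neq f_0}D(f)D_f$ lies in $H-q$, so
\begin{equation}\label{eq:sum}
\omega_D=\sum_{f\in E_q}D(f)\,\omega_f.
\end{equation}
Any two edges at $q$ lie on a cycle, so for $f\neq f'$ the difference $\omega_f-\omega_{f'}$ is one of the classes $\omega_D$.

Suppose that $G$ has a common vertex $p$. By Lemma~\ref{lem:star}, $\omega_f=\sigma_{S(f)}$ with $S(f)\subseteq E_p$. If there were edges $e\in S(f)-S(f')$ and $e'\in S(f')-S(f)$, then $\omega_f-\omega_{f'}$ would take the value $2$ on a cycle leaving $p$ along $e$ and returning along $e'$. So the sets are nested, and~\eqref{eq:sum} is pattern (I).

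Otherwise take the planar model of Theorem~\ref{thm:dichotomy}. Each non-zero $\omega_f$ equals $w_F-w_{F'}$ for an ordered pair $(F,F')$ of distinct faces. Any two of these pairs agree in their first or their second entry, because the difference of the two classes is a dipole. If two distinct pairs agree in one entry, then every other pair agrees with them in that entry, since it cannot match both in the other. Hence, after changing all signs if necessary, there is a face $F_0$ such that each $\omega_f$ has the form $w_{F(f)}-w_{F_0}$. Since $\sum_fD(f)=0$, equation~\eqref{eq:sum} is pattern (II).
\end{proof}

\subsection{Embeddings with no common vertex}\label{sec:none}

\begin{prop}\label{prop:none}
If neither $G$ nor $H$ has a common vertex, then pattern \textup{(III)} holds, up to sign.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:dichotomy} to each graph, obtaining planar models $\bar G$ and $\bar H$. Each cycle of either model gives a dipole on the other. So every non-zero row and column of the matrix $\bigl(\link{\partial F}{\partial F'}\bigr)$, indexed by the faces of $\bar G$ and $\bar H$, has exactly two non-zero entries, a $1$ and a $-1$. Let $F_1,\dots,F_\ell$ index the non-zero rows. The non-zero rows and columns then form the incidence matrix of a disjoint union of directed cycles, each of length at least $2$, on $\{F_1,\dots,F_\ell\}$.

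We claim that there is only one such directed cycle. Given $i\neq j$, take a cycle of $\bar H$ linking $\partial F_i$. If it does not link $\partial F_j$, then by Lemma~\ref{lem:ear} it is the difference of two cycles that do, and one of these links $\partial F_i$ as well. So some dipole $\omega_D$ charges exactly $F_i$ and $F_j$. Its vector of charges is a combination of the columns, so sums to zero over each directed cycle. Thus $F_i$ and $F_j$ lie on the same one, as claimed.

We may therefore number the non-zero rows and columns so that, with subscripts modulo $\ell$,
\begin{equation}\label{eq:cyclic}
\link{C}{D}=\sum_{i=1}^{\ell}\bigl(w_{F_i}(C)-w_{F_{i+1}}(C)\bigr)\,w_{F_i'}(D).
\end{equation}

Suppose that $\ell\geq4$. By Theorem~\ref{thm:dichotomy}, $\bar G$ is $3$-connected and has no common vertex. Each cycle $C$ of $\bar G$ charges at most two faces of $\bar H$, so the cyclic sequence $w_{F_1}(C),\dots,w_{F_\ell}(C)$ changes value at most twice. Its terms lie in $\{0,1\}$ or in $\{0,-1\}$. It follows that for $4\leq j\leq\ell$ the class
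\[
w_{F_1}-w_{F_2}+w_{F_3}-w_{F_j}
\]
is weak. It is not a dipole, so by Corollary~\ref{cor:planar} the faces $F_1,F_2,F_3,F_j$ share a vertex. This vertex is determined by $F_1,F_2,F_3$, so it is incident with every $F_j$. It is therefore a common vertex of $\bar G$, a contradiction.

Hence $\ell\leq3$. For $\ell=3$, up to sign and renumbering of the $F_i'$, equation~\eqref{eq:cyclic} is the expansion of the determinant in (III) along its last row. The formula for $\ell=2$ is the formula for $\ell=3$ with $F_3=F_1$.
\end{proof}

\subsection{Realising the patterns}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:vertex} and~\ref{prop:none} show that a weakly linked pair follows the stated pattern.

Conversely, let $C$ and $D$ be cycles of $G$ and $H$. By Lemma~\ref{lem:collapse}(1) and the Jordan curve theorem, the winding numbers of a cycle in a planar model all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. In patterns (I) and (II) the linking number is zero unless $D$ passes through $q$, say leaving along $f$ and returning along $f'$. In (I) it is then $\pm\sigma_S(C)$, where $S$ is the difference of the nested sets $S(f)$ and $S(f')$. In (II) it is $w_{F(f)}(C)-w_{F(f')}(C)$. Both lie in $\{0,\pm1\}$. In (III) the determinant is twice the signed area of a triangle whose vertices are corners of a unit square, so it too lies in $\{0,\pm1\}$.

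Finally, every bilinear form $H_1(G)\times H_1(H)\to\integer$ is the linking form of some embedding. Embed the graphs in disjoint balls and choose a spanning tree in each. Clasping an edge $e$ of $G$ with an edge $f$ of $H$, both outside the trees, changes the form by $\pm C(e)D(f)$, with either sign available. These forms generate all bilinear forms.
\end{proof}

\subsection{Highly connected graphs}

\begin{cor}\label{cor:four}
Let a non-planar $4$-connected graph $G$ be weakly linked with a $2$-connected graph $H$. Then either $G$ has a common vertex, or $G$ contains a triangle $T^*$ such that no cycle edge-disjoint from $T^*$ links $H$, and every cycle containing exactly one edge of $T^*$ links $H$.
\end{cor}

\begin{proof}
Suppose there is no common vertex. As $G$ is not planar, Theorem~\ref{thm:dichotomy} gives a piece $B$ that does not link $H$. By $4$-connectivity $B$ contains every vertex, so each $\omega_D$ is represented by a unique cochain supported on the edges outside $B$, and these edges join ends of $B$. Each pair of ends must be joined by such an edge, with non-zero coefficient in some $\omega_D$, since otherwise the third end would be a common vertex. The three edges form $T^*$.
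\end{proof}

For complete graphs this is~\cite[Theorem~6.1]{DFJTT}. The rest of the classification in~\cite{DFJTT} appears in Theorem~\ref{thm:main} as follows: pattern (I) corresponds to their Theorem~6.4, and patterns (II) and (III), with $K_4$ as the planar model, to cases (D1) and (D2) of their Theorem~6.2.

\section{Weak linking of $2$-connected graphs}\label{sec:two}

Each cycle of a graph lies in a block, so a classification for all graphs would follow if Theorem~\ref{thm:main} held for $2$-connected graphs. We show that it does not.

\begin{construction}\label{cons:two}
Let $n\geq3$. Take vertices $v_0,\dots,v_n$, and for $1\leq i\leq n$ take two edges $a_i,a_i'$ from $v_{i-1}$ to $v_i$ and an edge $b_i$ from $v_n$ to $v_0$. Subdivide the edges to obtain a simple $2$-connected graph. Let $G$ and $H$ be two copies of this graph, embedded as in the proof of Theorem~\ref{thm:main} so that
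\[
\link{C}{D}=\sum_{i=1}^n\bigl(C(a_i)D(b_i)-C(b_i)D(a_i)\bigr).
\]
\end{construction}

\begin{thm}
The graphs of Construction~\ref{cons:two} are weakly linked, but they satisfy none of the patterns of Theorem~\ref{thm:main}, and neither alternative of Theorem~\ref{thm:intro-dichotomy}.
\end{thm}

\begin{proof}
Up to sign, a cycle is $a_i-a_i'$, or $b_i-b_j$, or a \emph{long} cycle, consisting of one $b_j$ and one of $a_i,a_i'$ for each $i$. If $C$ is of the first or second kind, then $\link{C}{D}$ is $D(b_i)$ or $D(a_j)-D(a_i)$, and so lies in $\{0,\pm1\}$. The form is skew-symmetric, so it remains to consider long cycles $C$ and $D$, through $b_j$ and $b_k$ respectively. For these, $\link{C}{D}=C(a_k)-D(a_j)\in\{0,\pm1\}$. Hence the graphs are weakly linked.

The coefficients of the $a_i$ and $b_i$ are coordinates on first homology, so the linking form is non-degenerate, of rank $r=2n$. In particular the disjoint cycles $a_1-a_1'$ and $a_3-a_3'$ both link $H$, and there is no common vertex. Distinct cycles $D$ give distinct classes $\omega_D$, so the long cycles and their reverses give $2n\cdot2^n>r(r+1)$ non-zero classes. The same holds with $G$ and $H$ exchanged.

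On the other hand, suppose that one of the patterns, or the second alternative of Theorem~\ref{thm:intro-dichotomy}, holds. Then each $\omega_D$ is a difference of two members of one affinely independent subset $A$ of $H^1(G;\mathbb{Q})$. In pattern (I), take $A$ to be the set of distinct classes $\sigma_{S(f)}$. As $G-p$ is connected, these correspond to the indicator functions of nested subsets of $E_p$, modulo constants, so they are affinely independent. In the other cases take the classes $w_F$. These are affinely independent on a connected plane graph, and remain so on $G$ because $\pi$ is onto.

Join two members of $A$ when their difference is some $\omega_D$. By affine independence, a spanning forest of the resulting graph has $r$ edges, so the graph has at most $\binom{r+1}{2}$ edges. There are thus at most $r(r+1)$ non-zero classes $\omega_D$, a contradiction.
\end{proof}

\begin{thebibliography}{10}

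\bibitem{AHLH}
M.~Arav, F.~J. Hall, Z.~Li, and H.~van der Holst.
\newblock A graph minors characterization of signed graphs whose signed Colin de Verdi\`ere parameter $\nu$ is two.
\newblock E-print arXiv:1209.4628.

\bibitem{CG}
J.~H. Conway and C.~McA. Gordon.
\newblock Knots and links in spatial graphs.
\newblock {\em J. Graph Theory}, 7(4):445--453, 1983.

\bibitem{DFJTT}
J.~Di, E.~Flapan, S.~Johnson, D.~Thompson, and C.~Tuffley.
\newblock Weakly linked embeddings of pairs of complete graphs in $\mathbb{R}^3$.
\newblock {\em Electron. J. Combin.}, 29(2):P2.27, 2022.
\newblock Theorem numbers refer to the December 2020 e-print arXiv:2012.11030.

\bibitem{Flapan}
E.~Flapan.
\newblock Intrinsic knotting and linking of complete graphs.
\newblock {\em Algebr. Geom. Topol.}, 2:371--380, 2002.

\bibitem{Gerards}
A.~M.~H. Gerards.
\newblock {\em Graphs and Polyhedra: Binary Spaces and Cutting Planes}.
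\newblock CWI Tract 73. CWI, Amsterdam, 1990.

\bibitem{Oxley}
J.~Oxley.
\newblock {\em Matroid Theory}.
\newblock Oxford University Press, second edition, 2011.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. IX. Disjoint crossed paths.
\newblock {\em J. Combin. Theory Ser. B}, 49(1):40--77, 1990.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas.
\newblock Hadwiger's conjecture for $K_6$-free graphs.
\newblock {\em Combinatorica}, 13(3):279--361, 1993.

\bibitem{Sachs}
H.~Sachs.
\newblock On a spatial analogue of Kuratowski's theorem on planar graphs --- an open problem.
\newblock In {\em Graph theory (\L ag\'ow, 1981)}, volume 1018 of {\em Lecture Notes in Math.}, pages 230--241. Springer, Berlin, 1983.

\bibitem{Seymour}
P.~D. Seymour.
\newblock Decomposition of regular matroids.
\newblock {\em J. Combin. Theory Ser. B}, 28(3):305--359, 1980.

\end{thebibliography}
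\end{document}
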